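\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\mf}{\mathfrak}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\sL}{\mathfrak{sl}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\SU}{SU}

\begin{document}

\title{Immortality and extinction of the homogeneous spinor flow}
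\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the homogeneous spinor flow is immortal on every almost abelian Lie group and describe its asymptotics. On a general homogeneous space, an immortal solution forces the universal cover to be $\R^n$, $S^2\times\R^{n-2}$ or $S^3\times\R^{n-3}$, and all three cases occur. On compact homogeneous spaces with connected isotropy we give a necessary and sufficient condition for all volume-normalized solutions to converge.
\end{abstract}

\maketitle

\section{Introduction}

On a closed spin manifold $M$, a Riemannian metric $g$ and a spinor field $\varphi$ of length one have the spinorial energy
\[
\mathcal E(g,\varphi)=\frac12\int_M|\nabla^g\varphi|^2\,\mathrm{vol}_g .
\]
Its negative gradient flow, the spinor flow, was introduced by Ammann, Weiss and Witt \cite{aww} as a way of finding metrics with parallel spinors. On a homogeneous space $G/H$ the flow reduces to an ordinary differential equation for invariant pairs $(g,\varphi)$. This article is about the lifespan $(T_-,T_+)$ of the solutions of that equation. A solution is \emph{immortal} if $T_+=\infty$.

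He and Wang \cite{hw} gave a blow-up criterion for the spinor flow on closed manifolds, and Wittmann \cite{wit} analyzed it on Berger spheres. The homogeneous theory was set up by Freibert, Schiemanowski and Wei\ss{} \cite{fsw}. They treat three-dimensional unimodular groups, the flag manifold $\SU(3)/T^2$, and almost abelian groups $\R\ltimes_F\R^{n-1}$ for which $n\le4$ or $F$ is a multiple of the identity. For these almost abelian groups, with $F$ not nilpotent, they show that $T_-$ is finite and describe how the metric degenerates at both ends. They leave open whether $T_+$ is finite. For the related gradient flow of $\mathrm{Spin}(7)$-structures, Duthie \cite{dut} found explicit homogeneous solutions.

We first remove all hypotheses from the almost abelian result and answer this question. For every $n\geq3$, every $F$ and every initial value, $T_+=\infty$ (Theorem \ref{thm:aa}). The range is optimal, since the statement fails for abelian ideals of codimension two (Example \ref{ex:codim2}). Among two-step nilpotent groups, it holds up to dimension $18$ and fails from dimension $19$ on (Proposition \ref{pro:nil}).

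We then turn to arbitrary homogeneous spaces. If there is one immortal solution, the universal cover is diffeomorphic to $\R^n$, $S^2\times\R^{n-2}$ or $S^3\times\R^{n-3}$, and none of the three can be omitted. If $G$ is semisimple, or if $G/H$ is compact and not a torus, every solution becomes extinct in finite time (Theorem \ref{thm:main}). In the compact case with connected isotropy we also decide when the volume-normalized flow converges for all initial values (Theorem \ref{thm:compact}). The global convergence on $\SU(3)/T^2$ found in \cite{fsw} is a special case.

These statements are modelled on the homogeneous Ricci flow. That flow is immortal on spaces covered by $\R^n$ \cite{laf}, and it has finite extinction time on compact spaces other than tori \cite{boe}. The assertion that immortal Ricci flows live only on spaces covered by $\R^n$ is the dynamical Alekseevskii conjecture, see \cite{ara}. For the spinor flow both this assertion and its converse turn out to be false. The role played by circle fibrations in Theorem \ref{thm:compact} is familiar from homogeneous Einstein metrics \cite{bwz,ped}.

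Our method is to rewrite the flow as the gradient flow of $\log|\nabla\varphi|^2$ and to compare the rate of descent with the threshold $1/2$. The comparison adapts an argument known for convex functions in connection with the moment-weight inequality, cf.\ \cite{hs}, although we do not assume convexity. The use of derivations follows the bracket flow approach \cite{lau}. The main external input is the gap theorem of B\"ohm, Lafuente and Simon \cite{bls}.

\section{The homogeneous spinor flow in general}

\subsection{The flow equation}
Throughout, $M=G/H$ has dimension $n\ge3$ and base point $o$. The group $G$ is connected and acts almost effectively, $H$ is compact, and $\mf g=\mf h\oplus\mf p$ is a reductive decomposition. We fix an equivariant spin structure and assume that the space $\cN^G$ of invariant pairs $(g,\varphi)$ with $|\varphi|=1$ is not empty. Inner products of spinors are real. The letters $c,C$ denote positive constants.

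The space $\cN^G$ is a sphere bundle over the space of invariant metrics. The Bourguignon--Gauduchon connection \cite{bg} splits a tangent vector into a symmetric tensor $k$ and a spinor $\psi$. Along a horizontal curve an orthonormal frame moves by $\dot e_i=-\frac12k(e_i)$, and the spinor is constant in that frame. The norm $\|(k,\psi)\|^2=|k|_g^2+|\psi|^2$ makes $\cN^G$ a complete real analytic Riemannian manifold, on which scaling of $g$ acts isometrically.

Fix an invariant metric $\bar g$. If $g$ has eigenvalues $x_1,\dots,x_n$ relative to $\bar g$, then its distance from $\bar g$ and its relative volume are
\[
d(g)=\Bigl(\sum_i(\log x_i)^2\Bigr)^{1/2},\qquad v=(x_1\cdots x_n)^{1/2}.
\]
An invariant spinor or tensor $T$ satisfies $\nabla_XT=\Lambda(X)\cdot T$ at $o$, where $\Lambda(X)\in\mf{so}(\mf p,g)$ is given by
\begin{equation}\label{eq:nomizu}
2g(\Lambda(X)Y,Z)=g([X,Y]_{\mf p},Z)-g([Y,Z]_{\mf p},X)+g([Z,X]_{\mf p},Y).
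\end{equation}
We put $u=|\nabla^g\varphi|^2$. This is an analytic function on $\cN^G$, and $u\le Ce^{Cd(g)}$ by \eqref{eq:nomizu}. The \emph{homogeneous spinor flow} of \cite[Section 4]{fsw} is the flow of
\[
Q=-\tfrac1{2v}\grad(vu)=-\tfrac12\grad u-\tfrac u4\,(g,0).
\]
Its \emph{volume-normalized} version is the negative gradient flow of $u/2$ on $\cN^G_1=\{v=1\}$.

Let $\tau$ be the closed invariant one-form defined by $\tr\ad$. An invariant vector field $V$ has $\divg V=-\tau(V)$. For unimodular $G$ the divergence terms in the first variation of the energy therefore vanish, and the flow of $Q$ solves the partial differential equation of \cite{aww}. For other $G$ our statements refer to the definition above.

\subsection{A change of time}
Zeros of $u$ are stationary, so we consider solutions with $u>0$. Set $f=\log u$ and write $-m$ for the metric component of $\grad f$. Scaling gives $\tr_g m=1$, and the metric component of $Q$ is $\frac u4(2m-g)$. Along a solution put
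\[
s=\frac12\int_0^tu\,dt,\qquad x(s)=(e^{s/2}g_t,\varphi_t).
\]
The vector field $\grad f$ is invariant under scaling, so $dx/ds=-\grad f$. Consequently
\begin{equation}\label{eq:u}
u=e^{s/2+f(x(s))},\qquad \dot u=\frac{u^2}{4}\bigl(1-2\|\grad f\|^2\bigr),\qquad v=v_0e^{-(n-2)s/4}.
\end{equation}
If $\ell$ is the length of $x$ between $0$ and $s$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\ell^2\le|s|\,\bigl|f(x(s))-f(x(0))\bigr|.
\end{equation}

\begin{lemma}\label{le:ends}
\begin{enumerate}[(i)]
\item If $T_+<\infty$, then $s\to\infty$ and $v\to0$ as $t\to T_+$, and $u\ge4/(T_+-t)$.
\item If $T_->-\infty$, then $s\to-\infty$ as $t\to T_-$.
\item If $\|\grad f\|^2\ge\frac12$ for $t\geq0$, then $T_+=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\frac{d}{dt}(vu)=-2v\|Q\|^2$. If $s$ is bounded, then $v\ge c$ and $\|Q\|$ is square integrable on $[0,T_+)$. The solution then has finite length and extends, which is impossible. Thus $s\to\infty$ and $u$ is unbounded. Now integrate $\frac d{dt}u^{-1}\ge-\frac14$.

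(ii) For $s<0$ we have $0\le f(x(s))-f(x(0))\le C(1+\ell)$. If $s$ is bounded, \eqref{eq:cs} bounds $\ell$ and the solution extends again.

(iii) By \eqref{eq:u} the function $u$ does not increase, so (i) applies.
\end{proof}

In view of (i) we say that a solution with $T_+<\infty$ becomes \emph{extinct}.

\begin{lemma}\label{le:slope}
Suppose that $u>0$ on $\cN^G$ and that, for some $\sigma\geq0$,
\begin{equation}\label{eq:slope}
\log(1/u)\le\sigma\,d(g)+C\qquad\text{on }\cN^G.
\end{equation}
Then every solution satisfies $u\ge c\,e^{(1/2-\sigma^2)s}$ for $t\ge0$. If $\sigma^2<\frac12$, every solution becomes extinct.
\end{lemma}

\begin{proof}
Put $\delta=f(x(0))-f(x(s))$. By \eqref{eq:slope} and \eqref{eq:cs},
\[
\delta\le\sigma\ell+C\le\sigma\sqrt{s\delta}+C\le\tfrac12(\sigma^2s+\delta)+C .
\]
So $\delta\le\sigma^2s+2C$. The claims follow from \eqref{eq:u} and $T_+=\int2u^{-1}ds$.
\end{proof}

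\begin{lemma}\label{le:der}
Let $P$ be a derivation of $\mf g$ that vanishes on $\mf h$ and restricts to an $H$-equivariant, $g$-symmetric endomorphism of $\mf p$. Then $\tr(mP)=0$ at $(g,\varphi)$.
\end{lemma}

\begin{proof}
If $(e_i)$ is orthonormal, the frames $(e^{-tP}e_i)$ form a horizontal curve with initial velocity $2P$. The structure constants in these frames do not depend on $t$. By \eqref{eq:nomizu}, neither does $u$.
\end{proof}

\section{Spinorial energy and curvature}

The constants in this section depend only on $n$. Let $D$ be the Dirac operator. Since $|\varphi|=1$, the Lichnerowicz formula reads $u=\langle D^2\varphi,\varphi\rangle-\frac14\scal$. Moving one derivative across gives
\begin{equation}\label{eq:lich}
u=|D\varphi|^2-\langle\tau\cdot D\varphi,\varphi\rangle-\tfrac14\scal .
\end{equation}
On a unimodular Lie group, with structure constants $c_{ijk}=g([e_i,e_j],e_k)$ in an orthonormal frame, \eqref{eq:nomizu} turns this into
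\begin{equation}\label{eq:group}
16u=|\omega\cdot\varphi|^2-4\scal,\qquad\omega=\sum_{i<j<k}(c_{ijk}+c_{jki}+c_{kij})\,e_ie_je_k .
\end{equation}

\begin{lemma}\label{le:weak}
We have $|\tau|\le C\sqrt u$, and every invariant symmetric two-tensor $k$ satisfies
\[
|\langle\Ric,k\rangle|\le C\bigl(\sqrt u\,|\nabla k|+u|k|\bigr).
\]
\end{lemma}

\begin{proof}
Recall that $\Ric(X)\cdot\varphi=-2\sum_ie_i\cdot R(X,e_i)\varphi$. Hence
\[
\langle\Ric,k\rangle=\sum_j\langle\Ric(e_j)\cdot\varphi,k(e_j)\cdot\varphi\rangle
\]
is a universal contraction of $\nabla^2\varphi$ with $k\otimes\varphi$. Move one derivative onto $k\otimes\varphi$. The error is the divergence of an invariant vector field of length at most $C\sqrt u|k|$, so
\begin{equation}\label{eq:weak}
|\langle\Ric,k\rangle|\le C\sqrt u\,\bigl(|\nabla k|+\sqrt u|k|+|\tau||k|\bigr).
\end{equation}
The form $\tau$ is closed, has constant length and has constant divergence $-|\tau|^2$. Thus $|\tau|^2\le\sqrt n|\nabla\tau|$, and Bochner's formula gives $\Ric(\tau,\tau)=-|\nabla\tau|^2$. With $k=\tau\otimes\tau$ in \eqref{eq:weak} we obtain
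\[
|\nabla\tau|^2\le C\bigl(\sqrt u|\tau||\nabla\tau|+u|\tau|^2\bigr).
\]
Therefore $|\tau|^2\le\sqrt n|\nabla\tau|\le C\sqrt u|\tau|$. Insert this into \eqref{eq:weak}.
\end{proof}

The next estimate reflects the observation of \cite{hw} that the spinor flow is a modified Ricci flow up to diffeomorphisms.

\begin{lemma}\label{le:ric}
We have $|\Ric|\le C(\|Q\|+u)$.
\end{lemma}

\begin{proof}
By \cite{bg}, the derivative of $D\varphi$ in a horizontal direction $k$ is
\[
-\tfrac12\sum_ie_i\cdot\nabla_{k(e_i)}\varphi+\tfrac14(d\tr k-\divg k)\cdot\varphi .
\]
Take $k=\Ric$, which has constant trace and hence no divergence. Then the derivative of $D\varphi$ is $O(\sqrt u|\Ric|)$, and that of $\scal$ is $-|\Ric|^2$. Differentiating \eqref{eq:lich} and using $|\tau|\le C\sqrt u$, we find
\[
\langle\grad u,(\Ric,0)\rangle\ge\tfrac14|\Ric|^2-Cu|\Ric| .
\]
Finally $\|\grad u\|\le2\|Q\|+Cu$.
\end{proof}

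The gap theorem \cite[Theorem 4]{bls} states that $|\Rm|\le C(n)|\Ric|$ on every homogeneous Riemannian $n$-manifold. Together with the flow itself, it lets us pass from small energy to small curvature.

\begin{proposition}\label{pro:smooth}
For every $(g,\varphi)\in\cN^G$ there is an invariant metric $g'$ at distance at most $C$ from $g$ with $|\Rm(g')|\le C\,u(g,\varphi)$.
\end{proposition}

\begin{proof}
If $u=0$, then $g$ is flat by Lemma \ref{le:ric} and the gap theorem. Otherwise scale so that $u=1$, and start the flow at $(g,\varphi)$. By \eqref{eq:u} and Lemma \ref{le:ends}, it exists on $[0,2]$ with $u\le2$ and $v\ge cv_0$. From $\frac d{dt}(vu)=-2v\|Q\|^2$ we get $\int_0^2\|Q\|^2dt\le C$. So this part of the solution has length at most $C$, and $\|Q\|\le C$ at some time $t$. Lemma \ref{le:ric} and the gap theorem show that $g'=g_t$ has the required property.
\end{proof}

\section{Spinor flow on solvable Lie groups}

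\subsection{Almost abelian Lie groups}
Let $\mf u\subset\mf g$ be an abelian ideal of codimension one. Fix $Y\notin\mf u$ and put $F=\ad(Y)|_{\mf u}$. The isotropy is trivial here, and as in \cite{fsw} we write $H=g|_{\mf u}$. Let $h$ be the squared distance of $Y$ from $\mf u$, and let $\nu$ be the unit normal of $\mf u$ on the side of $Y$. We do not assume that $Y$ is orthogonal to $\mf u$.

Let $F_g=S+A$ be the matrix of $F$ in an $H$-orthonormal basis, split into its symmetric and skew parts. Formula \eqref{eq:nomizu} gives
\begin{equation}\label{eq:w}
w:=uh=\tfrac14|S|^2+|A\cdot\varphi|^2,\qquad|F_g|^2=2|S|^2-\tr F^2 .
\end{equation}
We call $F$ \emph{resonant} if its eigenvalues, with multiplicity, can be listed as $\pm i\theta_1,\dots,\pm i\theta_k$, with one further $0$ if $n$ is even, where the $\theta_j$ are real and $\sum\theta_j=0$. A skew matrix annihilates a non-zero spinor exactly when it is resonant. For $n\le4$, resonant means nilpotent.

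\begin{theorem}\label{thm:aa}
Let $G$ be an almost abelian Lie group of dimension $n\ge3$. Every maximal solution of the homogeneous spinor flow with $u_0>0$ has the following properties.
\begin{enumerate}[(i)]
\item $T_+=\infty$ and $T_-\ge-4/u_0$. For $t\ge0$ we have $u\le 4/(t+4/u_0)$.
\item The function $h_t$ is increasing and concave, and $h_t^{n-1}\det H_t$ is constant. As $t\searrow T_-$, we have $h_t\to0$ and $\det H_t\to\infty$.
\item As $t\to\infty$, either $h_t\to\infty$ and $\det H_t\to0$, or the solution converges to a flat metric with a parallel spinor. The second case requires $F$ to be semisimple and resonant.
\item The limit $a=\lim_{t\to\infty} h_t/t$ exists, and $a\ge\frac1{16}\sum(\operatorname{Re}\lambda_j)^2$, where the $\lambda_j$ are the eigenvalues of $F$. If $F$ is not resonant, then $a>0$.
\item If $a>0$, then $tu\to4$ as $t\to\infty$, the pairs $(F_{g_t},\varphi_t)$ remain bounded, and each of their accumulation points is an expanding soliton. This means that its metric evolves by scaling and automorphisms, with scale factor linear in $t$.
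\end{enumerate}
The volume-normalized solution is also immortal, has finite $T_-$, and has the limits stated in (ii) and (iii).
\end{theorem}

\begin{proof}
The orthogonal projection onto $\mf u$ is a symmetric derivation for every $g$. Lemma \ref{le:der} and $\tr m=1$ give $\tr_{\mf u}m=0$ and $m(\nu,\nu)=1$. Hence
\[
\tfrac{d}{dt}\log h=\tfrac u4,\qquad\tfrac d{dt}\log\det H=-(n-1)\tfrac u4 .
\]
In particular $h=h_0e^{s/2}$ and $\dot h=w/4$. The gradient of $\log h$ is the unit vector $(\nu\otimes\nu,0)$, and its inner product with $\grad f$ is $-1$. So the decomposition $\grad f=\grad\log w-\grad\log h$ is orthogonal, and
\begin{equation}\label{eq:aa}
\|\grad f\|^2=1+\|\grad\log w\|^2,\qquad\tfrac d{ds}\log w=-\|\grad\log w\|^2 .
\end{equation}
By \eqref{eq:u} we obtain $\frac d{dt}u^{-1}\ge\frac14$, and Lemma \ref{le:ends} yields (i). Since $w$ does not increase, $h$ is concave. Lemma \ref{le:ends}(ii) gives the rest of (ii).

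For (iii), note that the first alternative holds if $s\to\infty$. Suppose that $s$ is bounded, that is, $\int_0^\infty u\,dt<\infty$. Then $w\to0$.

We claim that $u$ has a zero on $\cN^G$. By \eqref{eq:nomizu}, $u$ is a rational function of the frame and the spinor. A continuous semialgebraic function on a closed semialgebraic set grows at most polynomially \cite[Proposition 2.6.2]{bcr}. So if $u$ had no zero, \eqref{eq:slope} would hold for some $\sigma$. Lemma \ref{le:slope} would then give $u\ge c$ for bounded $s$, which is absurd. The claim follows, and by \eqref{eq:w} the map $F$ is semisimple and resonant.

The function $w$ is invariant under scaling, under the automorphisms $Y\mapsto Y+X$ with $X\in\mf u$, and under the identity component of the centralizer of $F$. All of these act isometrically on $\cN^G$. The conjugacy class of $F$ is closed, and $F_g$ is bounded on sublevel sets of $w$ by \eqref{eq:w}. So these sublevel sets are compact modulo the above symmetries. The \L ojasiewicz gradient inequality \cite{loj} therefore holds uniformly: $\|\grad w\|\ge cw^\vartheta$ for small $w$, with $\vartheta<1$. By \eqref{eq:aa},
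\[
\int\|\grad\log w\|\,ds=\int\frac{|dw|}{\|\grad w\|}<\infty .
\]
Thus $x(s)$ has finite length, and the solution converges to a point with $w=0$. There the spinor is parallel and $S=0$, so the metric is flat.

For (iv), we have $a=\lim w/4$, and $|S|^2\ge\sum(\operatorname{Re}\lambda_j)^2$ by Schur triangularization. By \eqref{eq:w} the matrices $F_{g_t}$ are bounded for $t\geq0$. If $a=0$, any of their accumulation points is a skew matrix that has the spectrum of $F$ and annihilates a unit spinor. So $F$ is resonant.

If $a>0$, then $tu=tw/h\to4$. The quantity $\|\grad\log w\|^2$ is a smooth function of $(F_g,\varphi)$. In suitable frames this pair moves with bounded speed, in the time $s$, in a compact set on which $w\ge4a$. The quantity is integrable in $s$ by \eqref{eq:aa}, so it tends to zero. At an accumulation point we thus have $Q=\frac u4(2\nu\otimes\nu-g,0)$. The solution through such a point is $h_t=h_0+wt/4$, $H_t=h_0H_0/h_t$, with $\varphi$ constant. Dilations of $\mf u$ are automorphisms, so this is an expanding soliton, which proves (v).

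If $v_0=1$, the normalized solution is $v^{-2/n}g_t$ with time element $v^{-2/n}dt$. By \eqref{eq:u}, $v^{-2/n}\geq1$ for $t\geq 0$ and $v^{-2/n}\leq1$ for $t\leq0$. The normalized coefficients are $h=h_0e^{(n-1)s/n}$ and $\det H=1/h$. This gives the last assertion.
\end{proof}

\subsection{Abelian ideals of codimension two}
The following unimodular group carries both immortal solutions and solutions that become extinct.

\begin{example}\label{ex:codim2}
Let $\mf g_3$ have the basis $Y_1,Y_2,Y_3$ with $Y_1$ central and $[Y_2,Y_3]=Y_3$. Let $\mf g=\mf g_3\ltimes(\C\oplus\C)$, where $Y_1$, $Y_2$, $Y_3$ act by $(i,0)$, $(0,-\frac12)$, $(0,0)$. Then $\R Y_3\oplus\C^2$ is an abelian ideal of codimension two.

The rotations of the two copies of $\C$ are automorphisms, and $u$ is unchanged when $\varphi$ is multiplied by a phase. Hence the flow preserves the set of pairs for which $g$ is rotation invariant and $\varphi$ lies in a fixed joint eigenspace of $e_4e_5$ and $e_6e_7$. Here $e_4,\dots,e_7$ is an adapted orthonormal basis of $\C\oplus\C$. This eigenspace is a spinor module for $\mf g_3$. Up to a phase, $\varphi$ thus corresponds by the Hopf map to a unit vector $\xi\in\mf g_3$, which moves twice as fast as $\varphi$.

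Choose an orthonormal basis of $\mf g_3$ with $e_3\in\R Y_3$ and $e_1\in\operatorname{span}(Y_1,Y_3)$. Then $[e_2,e_3]=ae_3$ and $[e_1,e_2]=be_3$, and $e_j$ rotates the first copy of $\C$ with speed $\theta_j$ for $j=1,2$. One finds $\scal=-\frac32a^2-\frac12b^2$ and $\omega=be_1e_2e_3+2(\theta_1e_1+\theta_2e_2)e_4e_5$. With the appropriate sign of $\xi$, \eqref{eq:group} becomes
\[
16u=6a^2+3b^2+4(\theta_1^2+\theta_2^2)-4b(\theta_1\xi_1+\theta_2\xi_2).
\]
This does not involve the metric on $\C^2$. It is invariant under the isometry $(g,\xi)\mapsto(R_*g,-R\xi)$, where $R=\operatorname{diag}(-1,1,-1)$ in the basis $(Y_j)$. So we may restrict to the fixed point set, on which $\theta_2=0$ and $\xi=\cos\alpha\,e_1+\sin\alpha\,e_3$. With $\theta=\theta_1$,
\[
16u=6a^2+3b^2+4\theta^2-4b\theta\cos\alpha .
\]
A horizontal variation $k$ tangent to this set changes $(a,\theta,b,\alpha)$ by
\begin{equation}\label{eq:var}
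\Bigl(-\tfrac12k_{22}a,\ -\tfrac12k_{11}\theta,\ \tfrac12(k_{33}-k_{11}-k_{22})b+k_{13}a,\ \tfrac12k_{13}\Bigr).
\end{equation}
Consequently
\begin{align*}
m_{11}&=\tfrac12(\theta f_\theta+bf_b),& m_{22}&=\tfrac12(af_a+bf_b),\\
m_{33}&=-\tfrac12bf_b,& m_{13}&=-\tfrac12af_b-\tfrac14f_\alpha .
\end{align*}
The velocity of $x(s)$ is \eqref{eq:var} with $k=m$, plus the term $-4f_\alpha$ in the last entry.

The locus $b=0$, $\alpha=\pi/2$ is preserved, and on it $m_{11}+m_{22}=1$. These solutions are immortal by Lemma \ref{le:ends}(iii).

Now let $a=1$ and $N=128/33$. For $b>0$ define $\theta>0$ and $\alpha$ by
\[
\theta\cos\alpha=\frac{3b}2+\frac{6b}{N+4b^2},\qquad\theta\sin\alpha=\frac{4}{11(N+4b^2)} .
\]
The function $2\theta^2-3-b\theta\cos\alpha$ is negative for small $b$ and positive for large $b$. Choose $b$ to be one of its zeros, and put $r=b^2/(N+3b^2)$. Then $16u=12(N+3b^2)/(N+4b^2)$ and
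\[
m_{33}=r,\quad m_{11}=m_{22}=\frac{1-r}2,\quad f_\alpha=\frac{4r}{33b},\quad m_{13}=\frac{32r}{33b}=\frac{(1-3r)b}4 .
\]
It follows that $\alpha$ is constant along $x(s)$, while $a,\theta,b$ are all multiplied by $e^{-(1-r)s/4}$. By \eqref{eq:u} we get $u=u_0e^{rs/2}$. Since $r>0$, this solution becomes extinct.
\end{example}

\subsection{Two-step nilpotent Lie groups}

\begin{proposition}\label{pro:nil}
On a two-step nilpotent Lie group of dimension $n\le18$ every solution is immortal. For each $n\ge19$ there is a two-step nilpotent Lie group of dimension $n$, admitting a lattice, on which every solution becomes extinct.
\end{proposition}

\begin{proof}
Let $\mf z=[\mf g,\mf g]$ have dimension $p$ and codimension $q$. The map that equals $1$ on $\mf z^\perp$ and $2$ on $\mf z$ is a symmetric derivation. By Lemma \ref{le:der}, $m$ has trace $2$ on $\mf z^\perp$ and trace $-1$ on $\mf z$. So $|m|^2\ge4/q+1/p\ge9/n$, and Lemma \ref{le:ends}(iii) applies if $n\le18$.

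On a non-abelian nilpotent group, \eqref{eq:group} gives $4u\ge-\scal=\frac14\sum c_{ijk}^2$. Along geodesics of metrics the right-hand side is a sum of exponentials, so $\log(-\scal)$ is convex. Its gradient is $-\Ric/\scal$. Hence \eqref{eq:slope} holds with $\sigma=|\Ric(\bar g)|/|\scal(\bar g)|$, for any choice of $\bar g$.

The standard metrics on the three-dimensional Heisenberg group and on the seven-dimensional quaternionic Heisenberg group have $\sigma^{-2}=\frac13$ and $\sigma^{-2}=\frac34$. In a Riemannian product these numbers add, provided that the scalar curvatures of the factors are made proportional to them. The product of four copies of the first group, one copy of the second and $\R^{n-19}$ thus has $\sigma^2=\frac{12}{25}<\frac12$. Apply Lemma \ref{le:slope}. The structure constants are rational, so there is a lattice.
\end{proof}

\section{Spinor flow on compact homogeneous spaces}

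Let $G$ be compact and let $B$ be an $\mathrm{Ad}$-invariant inner product on $\mf g$. We take $\mf p=\mf h^\perp$ and $\bar g=B|_{\mf p}$. Given $g$, choose a $B$-orthonormal eigenbasis $X_1,\dots,X_n$ with eigenvalues $x_1\ge\dots\ge x_n$, and put $e_i=X_i/\sqrt{x_i}$. Using this frame we regard $\varphi$ as an $H$-invariant spinor of $(\mf p,B)$. For $Z\in\mf p$ let $\Theta(Z)=[Z,\cdot\,]_{\mf p}\in\mf{so}(\mf p,B)$. Set
\[
b_{ijk}=B([X_i,X_j],X_k),\qquad\kappa_i=\bigl|\ad(X_i)|_{\mf h}\bigr|_B^2,
\]
\[
\mathcal S=\sum_i\frac{\kappa_i}{x_i}+\sum_{i<j<k}b_{ijk}^2\,\frac{(x_i-x_j)^2+x_ix_k}{x_ix_jx_k}.
\]

\begin{proposition}\label{pro:two}
There is a constant $C=C(n)$ such that
\[
C^{-1}u\le\mathcal S+\sum_i\frac{|\Theta(X_i)\cdot\varphi|^2}{x_i}\le Cu .
\]
\end{proposition}

\begin{proof}
The numbers $b_{ijk}$ are totally skew. By \eqref{eq:nomizu} and \cite[7.38]{bes},
\begin{align*}
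\Lambda_{ijk}:=g(\Lambda(e_i)e_j,e_k)&=b_{ijk}\,\frac{x_j+x_k-x_i}{2\sqrt{x_ix_jx_k}},\\
\Ric(e_i,e_i)&=\frac{\kappa_i}{x_i}+\frac14\sum_{j,k}b_{ijk}^2\,\frac{x_i^2-(x_j-x_k)^2}{x_ix_jx_k}.
\end{align*}
Define $\psi_n=1$ and $\psi_i=\psi_{i+1}\min(x_i/x_{i+1},2)^2$. The tensor $\psi=\sum\psi_i\,e^i\otimes e^i$ is invariant, because equal eigenvalues receive equal weights, and $1\le\psi_i\le4^n$.

Consider indices $i<j<k$ with eigenvalues $x\ge y\ge z$ and weights $\alpha\ge\beta\ge\gamma$. From $\min(x/y,2)^2\le\alpha/\beta\le(x/y)^2$ we get
\begin{equation}\label{eq:weights}
2\beta(x-y)\le(\alpha-\beta)x\le2\alpha(x-y).
\end{equation}
The triple contributes $b_{ijk}^2T/(2xyz)$ to $\langle\Ric,\psi\rangle$, where
\begin{align*}
T&=\alpha\bigl(x^2-(y-z)^2\bigr)+\beta\bigl(y^2-(x-z)^2\bigr)+\gamma\bigl(z^2-(x-y)^2\bigr)\\
&=(x+y-z)\bigl((\alpha-\beta)(x-y)+(\alpha+\beta)z\bigr)+\gamma\bigl(z^2-(x-y)^2\bigr).
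\end{align*}
As $x+y-z\ge x$, the left inequality in \eqref{eq:weights} gives $T\ge(x-y)^2+xz$. Therefore $\langle\Ric,\psi\rangle\ge\mathcal S/2$.

Next, $|\nabla\psi|^2=\sum_{i,j,k}\Lambda_{ijk}^2(\psi_j-\psi_k)^2$. The right inequality in \eqref{eq:weights} gives $(x+y-z)(\alpha-\beta)\le C(x-y)$. The other two numerators, $x+z-y$ and $y+z-x$, have absolute value at most $x-y+\sqrt{xz}$. So $|\nabla\psi|^2\le C\mathcal S$. Lemma \ref{le:weak} now yields $\mathcal S\le C(\sqrt{u\mathcal S}+u)$, that is, $\mathcal S\le Cu$.

Finally,
\[
\Lambda_{ijk}-\frac{b_{ijk}}{\sqrt{x_i}}=b_{ijk}\,\frac{(\sqrt{x_j}-\sqrt{x_k})^2-x_i}{2\sqrt{x_ix_jx_k}} .
\]
For each ordering of $x,y,z$, the numerator has absolute value at most $x-y+3\sqrt{xz}$. Hence $\sqrt u$ differs from $(\sum_i|\Theta(X_i)\cdot\varphi|^2/x_i)^{1/2}$ by at most $C\sqrt{\mathcal S}$. Together with $\mathcal S\le Cu$, this proves both inequalities.
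\end{proof}

\begin{theorem}\label{thm:compact}
Let $M=G/H$ be compact and not a torus, with $H$ connected. The following are equivalent.
\begin{enumerate}[(i)]
\item Every solution of the volume-normalized homogeneous spinor flow converges as $t\to\infty$ to a volume constrained critical point of $\mathcal E$.
\item If $Z\in\mf p$ and $\varphi$ are both non-zero and $H$-invariant, then $\Theta(Z)\cdot\varphi\ne0$.
\end{enumerate}
If (ii) fails, the infimum of $u$ on $\cN_1^G$ is zero, and every normalized solution of sufficiently small energy leaves all compact subsets of $\cN_1^G$.
\end{theorem}

\begin{proof}
Assume (ii). By compactness, $|\ad(Z)|_{\mf h}|^2+|\Theta(Z)\cdot\varphi|^2\ge c$ for all unit vectors $Z\in\mf p$ and all invariant unit spinors $\varphi$. Proposition \ref{pro:two} gives $u\ge c/x_n$. Since $x_1\cdots x_n=1$ on $\cN^G_1$, the function $u$ is proper there. It is also analytic, so each line of its negative gradient flow converges to a critical point \cite{loj}.

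Now suppose that $Z$ and $\varphi$ violate (ii). Let $g_\varepsilon$ equal $\varepsilon B$ on $\R Z$ and $B$ on its orthogonal complement in $\mf p$. By Proposition \ref{pro:two}, $u(g_\varepsilon,\varphi)$ stays bounded as $\varepsilon\to0$, whereas $v\to0$. After normalizing the volume, $u$ therefore tends to zero.

On the other hand $u$ has no zero. Indeed, $u=0$ implies $\mathcal S=0$, so that $\mf p$ is central and $M$ is a torus. The function $u$ is smooth and semialgebraic on $\cN^G_1$. It thus has only finitely many critical values \cite[Theorem 9.6.2]{bcr}, and all of them are positive. A solution starting below all of them has no accumulation point, because such a point would be critical.
\end{proof}

\begin{remark}
Condition (ii) holds whenever the normalizer of $H$ has the same dimension as $H$, in particular if $G$ and $H$ have equal rank. It also holds for $\SU(2)$. It fails if the normalizer modulo $H$ has rank at least two, as one sees by taking a weight vector for $\varphi$. It fails on every Aloff--Wallach space as well, because the invariant spinors on $\SU(3)/T^2$ found in \cite[Section 7]{fsw} are annihilated by $\mf t^2$.
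\end{remark}

\section{Homogeneous spaces with immortal solutions}

\subsection{Killing fields under a curvature bound}
We regard $\mf g$ as a Lie algebra of vector fields on $M$ and fix an inner product on it, with norm $|\cdot|_0$. In this subsection $g$ is an invariant metric with $|\Rm|\le K$, where $K>0$. Constants do not depend on $g$ or $K$. For $X\in\mf g$ put $A_X=-\nabla X$, a skew endomorphism field. Then \cite[Chapter VI, \S2]{kn}
\begin{equation}\label{eq:kostant}
[X,Y]=A_XY-A_YX,\qquad A_{[X,Y]}=[A_X,A_Y]-R(X,Y).
\end{equation}

Call a subspace $V\subset\mf g$ \emph{hyperbolic} if $\ad X$ has an eigenvalue with non-zero real part for each $X\in V\setminus\{0\}$. The non-compact part of a Cartan decomposition of a semisimple subalgebra is an example.

\begin{lemma}\label{le:hyp}
If $V$ is hyperbolic, then $K|X(o)|_g^2\ge c|X|_0^2$ for all $X\in V$.
\end{lemma}

\begin{proof}
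Give $\mf g$ the Euclidean norm $N(Y)^2=K|Y(o)|^2+|A_Y(o)|^2$. The terms of \eqref{eq:kostant} that contain $A_X$ act by skew maps. Therefore, at $o$,
\[
|\langle[X,Y],Y\rangle_N|=\bigl|K\langle A_YX,Y\rangle+\langle R(X,Y),A_Y\rangle\bigr|\le C\sqrt K\,|X(o)|\,N(Y)^2 .
\]
So the real parts of the eigenvalues of $\ad X$ have absolute value at most $C\sqrt K|X(o)|$. The claim follows by compactness of the unit sphere of $V$.
\end{proof}

\begin{lemma}\label{le:fix}
Let $\mf l\subset\mf g$ be a semisimple subalgebra with orthonormal basis $(X_a)$, and consider the function $\rho=\sum_a|X_a|_g^2$ on $M$.
\begin{enumerate}[(i)]
\item We have $|A_X|\le C(1+K\rho)|X|_0$ for $X\in\mf l$.
\item If the fields in $\mf l$ have no common zero, then $K\rho\ge c$ on $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose not. By \eqref{eq:kostant} there are then linear maps $A^j\colon\mf l\to\mf{so}(n)$ and numbers $\eta_j\geq1$ with
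\[
\bigl|A^j_{[X,Y]}-[A^j_X,A^j_Y]\bigr|\le\eta_j|X|_0|Y|_0,\qquad\|A^j\|/\eta_j\to\infty .
\]
Let $E$ be an accumulation point of $A^j/\|A^j\|$. Dividing the inequality by $\|A^j\|^2$ shows that the matrices $E_X$ commute. So their eigenvalues are $iw_1(X),\dots,iw_n(X)$ for certain linear forms $w_l$. For $k\geq1$ we have $\tr\bigl((A^j_X)^{k-1}[A^j_X,A^j_Y]\bigr)=0$. Dividing by $\|A^j\|^k$ gives $\tr(E_X^{k-1}E_{[X,Y]})=0$ in the limit. Hence the characteristic polynomial of $E_X$ is invariant under the adjoint group of $\mf l$. This connected group permutes the forms $w_l$ and thus fixes them. As $\mf l=[\mf l,\mf l]$, they vanish, which contradicts $\|E\|=1$.

(ii) We claim that there is $c>0$ such that $|d\rho|^2\ge c\rho$ wherever $K\rho\le c$. Otherwise there are metrics and points $p_j$ at which $\rho_j>0$, $K_j\rho_j\to0$ and $|d\rho_j|^2/\rho_j\to0$. Identify the tangent spaces isometrically with $\R^n$. By (i) and \eqref{eq:kostant}, along a subsequence the maps $X\mapsto A_X(p_j)$ converge to an orthogonal representation $A$ of $\mf l$. Likewise the maps $X\mapsto X(p_j)/\sqrt{\rho_j}$ converge to a cocycle $\zeta$ for $A$ with $\sum|\zeta(X_a)|^2=1$. Since $\nabla\rho=2\sum A_{X_a}X_a$, we have $\sum A_{X_a}\zeta(X_a)=0$. Whitehead's lemma gives $\zeta(X)=A_Xz$ for some $z\in\R^n$. Then
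\[
0=\Bigl\langle\sum_aA_{X_a}^2z,z\Bigr\rangle=-\sum_a|\zeta(X_a)|^2=-1 ,
\]
which proves the claim.

If $K\rho<c$ at some point, follow $-\nabla\rho$ from there with unit speed. Then $\sqrt\rho$ decreases at a rate of at least $\sqrt c/2$. As $M$ is complete, we reach a zero of $\rho$.
\end{proof}

Let $\mf s$ be the sum of those simple ideals of a Levi subalgebra of $\mf g$ that are not conjugate to a subalgebra of $\mf h$. These are the simple ideals without a common zero on $M$. Levi subalgebras are conjugate, so $\mf s$ is well defined up to conjugation. If $H$ is trivial, $\mf s$ is the whole Levi subalgebra.

\begin{proposition}\label{pro:three}
Suppose that $\mf g$ has a three-dimensional hyperbolic subspace, or that $\dim\mf s>3$. Then there is $\sigma>0$ with $\sigma^2<\frac12$ such that $\log(1/K)\le\sigma d(g)+C$ whenever $|\Rm(g)|\le K$.
\end{proposition}

\begin{proof}
Put $r=\log(1/K)$. Consider the form $|X(o)|_g^2$ on a fixed subspace of $\mf g$, and let $\lambda_1\ge\lambda_2\ge\dots$ be its eigenvalues relative to $|\cdot|_0$. By the min-max principle, $g$ has $i$ eigenvalues that are at least $c\lambda_i$. Hence
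\begin{equation}\label{eq:minmax}
\sum_i(\log^+\lambda_i)^2\le(d(g)+C)^2 .
\end{equation}
For a three-dimensional hyperbolic subspace, Lemma \ref{le:hyp} and \eqref{eq:minmax} prove the assertion with $\sigma^2=\frac13$.

We may therefore assume that there is no such subspace. Then $\mf s$ has at most one non-compact simple ideal, which is $\sL(2,\R)$. As $\dim\mf s>3$, it has an ideal $\mf l$ of one of two kinds: compact simple of dimension greater than three, or $\su(2)\oplus\mf l_2$ with $\mf l_2$ simple of dimension three. From now on the $\lambda_i$ refer to $\mf l$.

If the assertion fails, there is a sequence of pairs $(g,K)$ with $r\to\infty$ and $d(g)^2\le(2+o(1))r^2$. By Lemma \ref{le:fix} we have $K\lambda_1\ge c$, and $|A_X(o)|\le CK\lambda_1|X|_0$ on $\mf l$. Let $V_k\subset\mf l$ be spanned by the eigenvectors for $\lambda_{k+1},\lambda_{k+2},\dots$, and let $\perp$ denote the projection onto its orthogonal complement. The first identity in \eqref{eq:kostant} shows that unit vectors $X,Y\in V_k$ satisfy
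\begin{equation}\label{eq:almost}
\sqrt{\lambda_k}\,\bigl|[X,Y]^\perp\bigr|_0\le CK\lambda_1\sqrt{\lambda_{k+1}} .
\end{equation}

We first show that $\lambda_1\lambda_2\ge cK^{-2}$. If $\mf l$ contains $\sL(2,\R)$, this follows from Lemma \ref{le:hyp}. Otherwise $\mf l$ is compact semisimple and has no subalgebra of codimension one. The Grassmannian is compact, so $|[X,Y]^\perp|_0\ge c$ for suitable unit vectors $X,Y\in V_1$. Now use \eqref{eq:almost} with $k=1$.

Thus $\log\lambda_1+\log\lambda_2\ge2r-C$, while the left-hand side of \eqref{eq:minmax} is at most $(2+o(1))r^2$. This forces
\[
\log\lambda_1=r+o(r),\qquad\log\lambda_2=r+o(r),\qquad\log^+\lambda_3=o(r).
\]
By \eqref{eq:almost} with $k=2$, we get $|[X,Y]^\perp|_0\le e^{-r/2+o(r)}$ for unit vectors $X,Y\in V_2$. The subalgebras of codimension two form the zero set of the analytic function $V\mapsto|[V,V]^\perp|^2$ on the Grassmannian. By the \L ojasiewicz distance inequality \cite{loj}, for large $r$ there is a subalgebra $\mf q\subset\mf l$ of codimension two within distance $e^{-\varepsilon r}$ of $V_2$, where $\varepsilon>0$ is fixed. Unit vectors $X\in\mf q$ then satisfy
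\[
K|X(o)|^2\le CK\bigl(\lambda_3+e^{-2\varepsilon r}\lambda_1\bigr)\longrightarrow0 .
\]
By Lemma \ref{le:fix}(ii), for large $r$ the subalgebra $\mf q$ contains no simple ideal of $\mf l$.

This is impossible. If $\mf l$ is compact simple, then $\mf q$ acts faithfully by skew maps on the plane $\mf l/\mf q$, so $\dim\mf l\le3$. If $\mf l=\su(2)\oplus\mf l_2$, then $\mf t=\mf q\cap\su(2)$ is a non-zero proper subalgebra of $\su(2)$, hence a line. The projection of $\mf q$ to $\su(2)$ normalizes $\mf t$ and so equals $\mf t$. Comparing dimensions gives $\mf q=\mf t\oplus\mf l_2$, which contains $\mf l_2$.
\end{proof}

\subsection{The extinction theorem}

\begin{theorem}\label{thm:main}
Suppose that the homogeneous spinor flow on $M=G/H$ has an immortal solution. Then the following hold.
\begin{enumerate}[(i)]
\item The algebra $\mf s$ is $0$, $\su(2)$ or $\sL(2,\R)$, and hyperbolic subspaces of $\mf g$ have dimension at most two.
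\item The universal cover of $M$ is diffeomorphic to $\R^n$, $S^2\times\R^{n-2}$ or $S^3\times\R^{n-3}$.
\item The group $G$ is not semisimple.
\item If $M$ is compact, it is a torus.
\end{enumerate}
\end{theorem}

\begin{proof}
If (i) fails, Propositions \ref{pro:smooth} and \ref{pro:three} show that $u>0$ on $\cN^G$ and that \eqref{eq:slope} holds with $\sigma^2<\frac12$. This contradicts Lemma \ref{le:slope}.

(ii) Let $G_c\supset H$ be a maximal compact subgroup, with Lie algebra $\mf k$. Then $M$ is diffeomorphic to the product of $G_c/H$ with a Euclidean space \cite[Theorem 14.3.11]{hn}. Choose a Levi subalgebra $\mf s\oplus\mf s'$ containing $[\mf k,\mf k]$.

Each simple ideal of $\mf s'$ is conjugate into $\mf h$. Its image in the quotient of $\mf g$ by the radical is an ideal, so it lies in the image of $\mf h$, and hence in that of $[\mf h,\mf h]$. The quotient map is injective on $\mf s\oplus\mf s'$, which contains $[\mf h,\mf h]$. We conclude that $\mf s'\subset\mf h$.

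So $\mf s'$ is an ideal of $\mf k$ acting trivially on $G_c/H$. The complementary ideal $[\mf k,\mf k]\cap\mf s$ of $[\mf k,\mf k]$ is $0$ or $\su(2)$ by (i). Thus $G_c/H$ is homogeneous under a torus or under the product of $\SU(2)$ with a torus. Its universal cover is therefore the product of a Euclidean space with a point, $S^2$ or $S^3$.

(iii) If $G$ is semisimple, then $\mf s=\mf g$ by almost effectiveness. So $\dim G=3$ and $\mf h=0$. By \cite{mil} there is an orthonormal frame with $[e_2,e_3]=\ell_1e_1$, $[e_3,e_1]=\ell_2e_2$ and $[e_1,e_2]=\ell_3e_3$. Formula \eqref{eq:group} gives
\[
16u=4\sum\ell_i^2-\Bigl(\sum\ell_i\Bigr)^2\ge\sum\ell_i^2\ge3|\ell_1\ell_2\ell_3|^{2/3}.
\]
The Killing form has determinant $-8(\ell_1\ell_2\ell_3)^2$ in this frame, so $|\ell_1\ell_2\ell_3|=c/v$. Hence \eqref{eq:slope} holds with $\sigma^2=\frac13$, a contradiction.

(iv) Here $G$ is compact, and $\mf g=\mf s\oplus\mf z$ with $\mf z$ central. If $\mf s=0$, then $M$ is a torus. Suppose that $\mf s=\su(2)$. By almost effectiveness $\mf h\cap\mf z=0$ and $\mf h\ne\mf s$, so $\dim\mf h\le1$. A one-dimensional $\mf h$ would rotate exactly one plane of $\mf p$ and would fix no spinor. Therefore $\mf h=0$.

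Now $\Theta(Z)$ rotates a single plane, and $|\Theta(Z)\cdot\varphi|$ is a fixed positive multiple of the length of the $\mf s$-component of $Z$. By Proposition \ref{pro:two}, the dual metric $g^{-1}$ is at most $Cu\,\bar g^{-1}$ on the three-dimensional annihilator of $\mf z$. So $u>0$, and $g$ has three eigenvalues that are at least $c/u$. Again \eqref{eq:slope} holds with $\sigma^2=\frac13$, a contradiction.
\end{proof}

By Theorem \ref{thm:aa}, Euclidean space occurs in (ii). So do the other two cases.

\begin{example}
Let $G=\SU(2)\ltimes\R^4$, where $\R^4=\su(2)\oplus\R$. Take bases with $[X_i,X_j]=\sum_k\epsilon_{ijk}X_k$ and $[X_i,V_j]=\sum_k\epsilon_{ijk}V_k$ for $i,j\le3$, and with $V_4$ central. Write $e_i$ and $v_j$ for the corresponding unit vectors. The map $-1$ on $\R^4$ is an automorphism, and it acts on spinors by $v_1v_2v_3v_4$. Whenever $\R^4$ is orthogonal to the span of the $e_i$, Lemma \ref{le:der} applies to the projection onto $\R^4$. Then $m$ has trace one on that span.

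First let $H$ be the circle generated by $X_3$, so that $M\cong S^2\times\R^4$. Choose an invariant metric for which $\R^4$ is orthogonal to $X_1,X_2$. Choose $\varphi$ fixed by the commuting involutions $e_1e_2v_1v_2$ and $v_1v_2v_3v_4$. The first condition makes $\varphi$ invariant under $H$. By the second, the pair is invariant under $-1$, so the orthogonality persists along the flow. Hence $m$ has trace one on a plane and $|m|^2\ge\frac12$. The solution is immortal by Lemma \ref{le:ends}(iii).

Next let $H$ be trivial, so that $M\cong S^3\times\R^4$. Consider the automorphisms generated by $-1$, the rotations about $X_3$, and the half turn about $X_1$. The metrics invariant under them are the diagonal ones with entries $(b,b,a;y,y,z,z')$. The conditions
\[
e_1e_2v_1v_2\cdot\varphi=\varphi,\qquad e_2e_3v_2v_3\cdot\varphi=-\varphi,\qquad v_1v_2v_3v_4\cdot\varphi=\varphi
\]
define a complex line of spinors that is invariant under these automorphisms. This family of pairs is therefore preserved by the flow. With $q=\sqrt{y/z}+\sqrt{z/y}$ we have
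\begin{gather*}
\omega=\frac{\sqrt a}{b}e_1e_2e_3+\frac2{\sqrt a}e_3(e_1e_2+v_1v_2)+\frac q{\sqrt b}(e_1v_2v_3+e_2v_3v_1),\\
\scal=\frac2b-\frac a{2b^2}-\frac{q^2-4}b .
\end{gather*}
The middle term of $\omega$ annihilates $\varphi$, while $e_1v_2v_3$ and $e_2v_3v_1$ both act on $\varphi$ as $e_1e_2e_3$. So \eqref{eq:group} gives
\[
16u=\Bigl(\frac{\sqrt a}b+\frac{2q}{\sqrt b}\Bigr)^2+\frac{2a}{b^2}+\frac{4(q^2-6)}{b}.
\]
This is increasing in $a$, so $m(e_3,e_3)<0$. Thus $m$ has trace greater than one on the plane spanned by $e_1,e_2$, and these solutions are immortal too.
\end{example}

\begin{remark}
On a three-dimensional Lie group the picture is now complete: all solutions are immortal if the group is solvable, and all become extinct otherwise. In higher dimensions the conditions of Theorem \ref{thm:main} are necessary but not sufficient, by Proposition \ref{pro:nil}. Example \ref{ex:codim2} shows that no condition on $G$ alone can decide whether a given solution is immortal. We have not determined which solvable groups carry at least one immortal solution. Nor have we shown that the soliton in Theorem \ref{thm:aa}(v) is independent of the subsequence.
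\end{remark}

\end{document}
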